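\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\aN}{\alpha_{\rm N}}
\newcommand{\bN}{\beta_{\rm N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Scalar late-time operators of interacting theories on de Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A free heavy scalar on de Sitter is described at late times by two principal series operators $\aN$ and $\bN$, whose two-point functions make up those of the field and its conjugate momentum. We extend this description non-perturbatively, in general $d+1$ dimensions, to scalar fields of any local unitary theory in the Bunch-Davies vacuum. We assume that the K\"all\'en-Lehmann representation of the field contains finitely many light masses. For each heavy mass $m>\frac d2H$ we construct $\aN$ and $\bN$ as late-time limits, which are non-zero exactly when the spectral measure has a delta function at $m$. In that case they have the two-point functions of the free theory, they obey Wick's theorem, and the whole theory is the tensor product of a free field of mass $m$ with another theory. Hence a stable heavy scalar particle cannot interact, and the unitarity bound $\Real\Delta\geq\frac d2$ on complex late-time dimensions is saturated only by decoupled free fields. For every light mass $0<m<\frac d2H$ we give an example in which the late-time operator is not Gaussian.}

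\begin{document}
\maketitle

\section{Introduction}

On Minkowski spacetime a stable particle is an irreducible representation of the Poincar\'e group that occurs discretely in the Hilbert space. Such a particle may interact strongly, and its interactions are recorded by asymptotic fields. On de Sitter spacetime, which models both inflation and the present accelerated expansion, the relevant group is $SO(d+1,1)$ and the natural place for asymptotic fields is the late-time boundary.

For free scalars these fields were identified by \c{S}eng\"or and Skordis \cite{SS1,SS2}. Light scalars ($m<\frac d2H$, with $H$ the Hubble scale) belong to the complementary series, and heavy scalars ($m>\frac d2H$) to the principal series. In both cases \cite{SS2} writes the late-time field and conjugate momentum in terms of two normalized operators $\aN$ and $\bN$, and computes their autocorrelations and cross correlations. The construction has since been carried over to the free Maxwell field \cite{Maxwell}. Interactions are left open in \cite{SS2}, and they raise two questions:
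\begin{enumerate}
\item Do $\aN$ and $\bN$ exist in an interacting theory, and what are their correlation functions?
\item What does their existence imply for the bulk?
\end{enumerate}

Much is known about two-point functions. The K\"all\'en-Lehmann representation \cite{BM,HPV,DGK,LPSS} expresses them as superpositions of free ones, and Salehi Vaziri \cite{SV} has used it to introduce a continuous family of boundary operators. Unitarity implies that the anomalous dimension of a heavy field has non-negative real part \cite{DGK,GHSB,CGH,CCGH}. In perturbation theory heavy particles decay and the delta function in the spectral measure acquires a width \cite{BEM,KLF}. There is also a perturbative $S$-matrix \cite{MMS}. These results leave open whether a heavy particle can remain exactly stable at finite coupling, protected for example by a symmetry. Bros, Epstein and Moschella \cite{BEM} pointed out that de Sitter has no counterpart of Haag-Ruelle theory with which to address such a question.

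We answer both questions for heavy scalars, within the axioms of Borchers and Buchholz \cite{BB}. Our main conclusion is that $\aN$ and $\bN$ exist precisely when the spectral measure has a delta function at the given mass. The formulas of \cite{SS2} then hold exactly, all higher correlators are Gaussian, and the theory contains a decoupled free field of that mass. To our knowledge neither the construction of these operators in an interacting theory nor the decoupling has been obtained before. The closest Minkowski statements are the Jost-Schroer theorem and its algebraic versions \cite{BBS,Mund}. They assume that a suitably localized operator creates \emph{only} one-particle states from the vacuum. Here the rest of the heavy spectrum is arbitrary, and the corresponding statement in Minkowski space would be false.

The proof borrows several ideas. A late-time operator is a sum over $N$ Hubble patches with weight $N^{-1/2}$, so it is a fluctuation operator in the sense of Goderis, Verbeure and Vets \cite{GVV}. As in Buchholz's collision theory for massless particles \cite{Buchholz}, we pass from the vacuum to a dense set of states by using regions that commute with the limit. Factorization theorems for subtheories of Minkowski theories appear in \cite{CC}, and the absence of locally generated sectors for canonical commutation relations in \cite{Driessler}. The ingredient special to de Sitter is that the operators reconstructed for one static observer commute with the late part of the history of the opposite observer.

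The paper proceeds as follows. Section \ref{sec:two} reviews the free operators, states our assumptions and result, and computes the two-point functions. Section \ref{sec:ops} constructs the operators and their higher correlators, and section \ref{sec:dec} proves decoupling. Section \ref{sec:field} returns to the field and its conjugate momentum, first for heavy and then for light scalars. We conclude in section \ref{sec:concl}. Two technical estimates are given in appendices \ref{app:modes} and \ref{app:comm}.

\section{Two-point functions via the spectral representation}
\label{sec:two}

\subsection{Review of the free late-time operators}
\label{sec:free}

We set $H=1$ and take $d\geq1$. In Poincar\'e coordinates
\be
ds^2=\frac{-d\eta^2+d\vec x^2}{\eta^2},\qquad |\eta|=e^{-t},
\ee
and the late-time boundary of global de Sitter is $\Ical^+=\mathbb R^d\cup\{\infty\}$. For a bounded region $\Ocal$ we write $\Ocal^+$ for the compact set of points of $\Ical^+$ that are reached by causal curves from the closure of $\Ocal$.

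A free field with $m^2=\frac{d^2}4+\lambda^2$ has Bunch-Davies modes $e^{-dt/2}v_\lambda(k|\eta|)$, where $v_\lambda(z)=\frac{\sqrt\pi}{2}e^{-\pi\lambda/2}H^{(1)}_{i\lambda}(z)$. We call its Wightman function $G_\lambda$. For $\lambda>0$ and $t\to\infty$,
\be
\label{vlt}
v_\lambda(ke^{-t})=\frac{1}{\sqrt{2\lambda}}\left[c_\lambda e^{-i\theta_\lambda}e^{-i\lambda t}-s_\lambda e^{i\theta_\lambda}e^{i\lambda t}\right]+o(1),
\ee
with
\be
c_\lambda=\frac{e^{\pi\lambda/2}}{\sqrt{2\sinh\pi\lambda}},\quad s_\lambda=\frac{e^{-\pi\lambda/2}}{\sqrt{2\sinh\pi\lambda}},\quad \theta_\lambda=\gamma_\lambda-\lambda\ln\frac k2,\quad\gamma_\lambda=\arg\Gamma(1+i\lambda).
\ee
Fix a heavy mass $\lambda=\rho>0$, and omit the label on $c,s,\theta$ at this value. The late-time field found in \cite{SS2} is
\be
\varphi^{\rm lt}_{\vec k}=\frac{|\eta|^{d/2}}{2\sqrt{\rho\sinh\pi\rho}}\left[e^{\pi\rho/2}|\eta|^{-i\rho}\aN(\vec k)+e^{-\pi\rho/2}|\eta|^{i\rho}\bN(\vec k)\right],
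\ee
where $\aN=e^{i\theta}(a^\dagger_{-\vec k}-e^{-\pi\rho}a_{\vec k})$ and $\bN=e^{-i\theta}(e^{\pi\rho}a_{\vec k}-a^\dagger_{-\vec k})$. With a prime denoting the removal of $(2\pi)^d\delta^{(d)}(\vec k+\vec k')$, the two-point functions are
\be
\label{free2pt}
\begin{aligned}
\langle\aN\aN\rangle'&=-e^{2i\gamma_\rho-\pi\rho}\left(\tfrac k2\right)^{-2i\rho},&\qquad\langle\aN\bN\rangle'&=e^{-\pi\rho},\\
\langle\bN\bN\rangle'&=-e^{-2i\gamma_\rho+\pi\rho}\left(\tfrac k2\right)^{2i\rho},&\langle\bN\aN\rangle'&=e^{\pi\rho}.
\end{aligned}
\ee

It is convenient to collect both operators into one self-adjoint operator on the Fock space $\Fcal$, whose vacuum is $\Omega_F$. For complex $g\in L^2=L^2(\mathbb R^d)$ let
\be
\label{XF}
X_F(g)=\int d^dx\left[c\,g(\vec x)\aN(\vec x)+s\,\bar g(\vec x)\bN(\vec x)\right].
\ee
This is real-linear in $g$, and $\aN,\bN$ are recovered from $X_F(g)\mp iX_F(ig)$. The state $X_F(g)\Omega_F$ has the one-particle wavefunction
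\be
\label{K}
(Kg)(\vec k)=c\,e^{i\theta}\hat g(\vec k)-s\,e^{-i\theta}\overline{\hat g(-\vec k)}=e^{i\theta}\,\widehat{(c-sC)g},\qquad Cg=e^{-2i\gamma_\rho}\left(\tfrac{|\nabla|}2\right)^{2i\rho}\bar g .
\ee
The operator $C$ is antiunitary with $C^2=1$, and $c^2-s^2=1$. Thus $K$ is a bounded real-linear bijection onto the one-particle space, with bounded inverse, and
\be
\label{sigma}
\sigma(g,g')\equiv2\Imag\langle Kg,Kg'\rangle=2\Imag\langle g,g'\rangle,\qquad J\equiv K^{-1}iK=i(c-sC)^2 .
\ee
In particular $[X_F(g),X_F(g')]=i\sigma(g,g')$ vanishes for disjoint supports.

We need three more standard facts about the free theory. Away from the diagonal, $C$ has a kernel proportional to $|\vec x-\vec y|^{-d-2i\rho}$. A de Sitter transformation $\Lambda$ acts on $g$ as on a conformal primary, $g\mapsto\Lambda g$, so that $\supp\Lambda g=\Lambda\supp g$. Finally, the bulk field smeared with a real test function $h$ equals $X_F(g_h)$, where $g_h$ vanishes outside $(\supp h)^+$. This last fact holds because $g_h$ is a late-time coefficient of the causal commutator function smeared with $h$.

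\subsection{Review of the non-perturbative setting}
\label{sec:setting}

A \emph{wedge} $\Wcal$ is the static patch of a geodesic observer, and $\Wcal'$ is the opposite wedge. We make four assumptions. The first two are those of \cite{BB}, with a unique vacuum.
\begin{itemize}
\item[(A1)] Open regions $\Ocal$ of global de Sitter carry von Neumann algebras $\Acal(\Ocal)$ on a Hilbert space $\Hcal$. They increase with $\Ocal$, commute at spacelike separation, and are covariant under a continuous unitary representation $U$ of $SO_0(d+1,1)$. A wedge algebra is generated by those of its bounded subregions. The invariant unit vector $\Omega$ is unique up to a phase. It is cyclic for the algebra of all observables, which is generated by the de Sitter transforms of any one $\Acal(\Ocal)$.
\item[(A2)] On each wedge algebra, $\Omega$ is a thermal (KMS) state for the boosts preserving the wedge. This is the non-perturbative form of the Bunch-Davies condition.
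\item[(A3)] $\phi$ is a Hermitian scalar field, elementary or composite. It is a covariant operator-valued distribution on a dense domain that contains $\Omega$ and is invariant under $\phi$ and $U$. For real $h$ supported in $\Ocal$, the operator $\phi(h)$ has a closed symmetric extension affiliated with $\Acal(\Ocal)$, that is, commuting with the commutant of $\Acal(\Ocal)$.
\item[(A4)] After subtracting its expectation value, $\phi$ has a K\"all\'en-Lehmann representation with finitely many light masses,
\be
\label{KL}
\langle\phi(x)\phi(y)\rangle=\sum_{j=1}^{\ell}z_j\,G_{i\nu_j}(x,y)+\int_{[0,\infty)}d\mu(\lambda)\,G_\lambda(x,y).
\ee
Here $z_j>0$, $0<\nu_j<\frac d2$, and $\mu$ is a positive measure of polynomial growth.
\end{itemize}
We assume no Lagrangian, no smoothness of $\mu$, and no decay rate for higher correlators.

The following consequences of (A1) and (A2) are proved in \cite{BB}. The vacuum is cyclic for every $\Acal(\Ocal)$ (Theorem 3.4). Wedge duality $\Acal(\Wcal')'=\Acal(\Wcal)$ holds (Proposition 6.1). A vector invariant under the boosts of one wedge is a multiple of $\Omega$ (Lemma 2.2). The temperature is $1/2\pi$ (section 6). Consequently, if $e^{i\tau M}$ is the boost that is future directed in a wedge and $A$ belongs to its algebra, then $e^{i\tau M}A\Omega$ extends analytically to $0<\Imag\tau<\pi$, continuously up to the boundary.

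We now define the late-time limit. Light masses dominate at late times, so we remove them with a local differential operator,
\be
\label{q}
\tilde\phi=q\left(\Box-\tfrac{d^2}4\right)\phi,\qquad q(x)=\frac{x}{\rho^2}\prod_{j=1}^\ell\frac{x+\nu_j^2}{\rho^2+\nu_j^2}.
\ee
This multiplies the component of $\phi\,\Omega$ at $\lambda$ by $q(\lambda^2)$, and $q(\rho^2)=1$. Choose smooth non-negative functions $w$ and $\zeta$ of integral one, compactly supported in $(0,1)$ and in the open unit ball of $\mathbb R^d$ respectively. Put $w_L(t)=w(t/L)/L$ for $L\geq1$, and let $g_T$ be the convolution of $g\in C_c^\infty(\mathbb R^d)$ with $e^{dT}\zeta(e^T\vec x)$. The operator
\be
\label{phiTL}
\phi_{T,L}(g)=\sqrt{2\rho}\int dt\,d^dx\;w_L(t-T)\,e^{dt/2}\left[g_T\,e^{-i\rho t}+\bar g_T\,e^{i\rho t}\right]\tilde\phi(t,\vec x)
\ee
averages the field against the free late-time behaviour over $L$ e-folds, starting at time $T$. For vectors, $\xi_{T,L}\to\xi$ will mean $\lim_{L\to\infty}\limsup_{T\to\infty}\|\xi_{T,L}-\xi\|=0$.

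Our result is the following. \emph{Assume (A1)--(A4), fix $\rho>0$, and let $Z=\mu(\{\rho\})$. If $Z=0$, then $\phi_{T,L}(g)\Omega\to0$ for every $g$. If $Z>0$, then:}
\begin{itemize}
\item[(R1)] \emph{There are self-adjoint operators $X(g)$ on $\Hcal$ such that
\be
\label{R1}
Z^{-1/2}\phi_{T,L}(g)\,B\Omega\to X(g)\,B\Omega
\ee
for all $B\in\Acal(\Ocal)$, whenever $\Ocal^+$ is disjoint from $\supp g$. These vectors $B\Omega$ are dense.}
\item[(R2)] \emph{The $X(g)$ have the commutation relations and vacuum correlators of the $X_F(g)$. The operators $\aN,\bN$ defined from them as in \eqref{XF} therefore satisfy \eqref{free2pt} and Wick's theorem.}
\item[(R3)] \emph{The theory factorizes. There is a unitary identification $\Hcal=\Fcal\otimes\Hcal_R$ under which
\be
\label{R3}
\begin{gathered}
X(g)=X_F(g)\otimes1,\qquad\Omega=\Omega_F\otimes\Omega_R,\qquad U=U_F\otimes U_R,\\
\Acal(\Wcal)=\Acal_F(\Wcal)\otimes\Acal_R(\Wcal)\quad\text{for every wedge }\Wcal .
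\end{gathered}
\ee
Here $U_F$ and $\Acal_F$ are those of the free field with $m^2=\frac{d^2}4+\rho^2$.}
\end{itemize}
Conversely, if a theory has such a free factor, the free field itself has $Z=1$. The derivation occupies the rest of this section and the next two.

\subsection{Two-point functions for heavy scalars}
\label{sec:vac}

By \eqref{KL}, the closure of the vectors $\phi(h)\Omega$ embeds isometrically, and covariantly, in the direct integral of the free one-particle spaces. The wavefunction of $\phi_{T,L}(g)\Omega$ vanishes at the light masses and at $\lambda=0$. For $\lambda>0$ it is
\be
\label{psi}
\psi_{T,L}(\lambda,\vec k)=\sqrt{2\rho}\,q(\lambda^2)\,\hat\zeta(\vec ke^{-T})\int dt\,w_L(t-T)\left[\hat g\,e^{-i\rho t}+\hat g^*e^{i\rho t}\right]\overline{v_\lambda(ke^{-t})},
\ee
where $\hat g=\hat g(\vec k)$ and $\hat g^*=\overline{\hat g(-\vec k)}$. In appendix \ref{app:modes} we show that for every $p$
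\be
\label{dom}
|\psi_{T,L}(\lambda,\vec k)|\leq C_p(1+\lambda)^{-p}\left(|\hat g|+|\hat g^*|\right),
\ee
uniformly in $T$ and $L$.

Let $I(\omega)=\int dt\,w_L(t-T)e^{i\omega t}$. By \eqref{vlt}, as $T\to\infty$ at fixed $L,\lambda$ and $\vec k\neq0$, the difference between $\psi_{T,L}$ and
\be
\label{psilt}
q(\lambda^2)\sqrt{\frac\rho\lambda}\Big\{c_\lambda e^{i\theta_\lambda}\big[\hat g\,I(\lambda-\rho)+\hat g^*I(\lambda+\rho)\big]-s_\lambda e^{-i\theta_\lambda}\big[\hat g\,I(-\lambda-\rho)+\hat g^*I(\rho-\lambda)\big]\Big\}
\ee
tends to zero. The modulus $|I(\omega)|=|\hat w(L\omega)|$ is independent of $T$ and decays rapidly in $\omega$, so \eqref{psilt} also obeys \eqref{dom}. Moreover $I(0)=1$, while $|I(\omega)|\to0$ as $L\to\infty$ for $\omega\neq0$. We apply dominated convergence first in $T$ and then in $L$. The limit of $\psi_{T,L}$ in $L^2(d\mu\,d^dk)$ vanishes for $\lambda\neq\rho$ and equals $Kg$ at $\lambda=\rho$.

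For $Z=0$ the limit is zero, as claimed. From now until section \ref{sec:field} we take $Z>0$. Then
\be
\label{Psi}
Z^{-1/2}\phi_{T,L}(g)\Omega\to\Psi(g),\qquad\langle\Psi(g),\Psi(g')\rangle=\langle Kg,Kg'\rangle,\qquad U(\Lambda)\Psi(g)=\Psi(\Lambda g).
\ee
The vectors $\Psi(g)$ span a copy of the free one-particle space inside $\Hcal$, and the middle relation is equivalent to the two-point functions \eqref{free2pt}. For later use, note that the error in \eqref{Psi} is at most $\sup_{\vec k}(1+k)^d|\hat g(\vec k)|$ times a quantity that is independent of $g$ and tends to zero.

\section{Correlation functions via the late-time boundary operators}
\label{sec:ops}

\subsection{Bounded approximations}

The operator \eqref{phiTL} is a sum over $N=e^{dT}$ Hubble patches with weight $N^{-1/2}$, and only neighbouring patches fail to commute. A commutator of two such operators is therefore a spatial average, and a double commutator is suppressed by $N^{-1/2}$. Appendix \ref{app:comm} makes this precise after truncating the field in each patch. It provides bounded self-adjoint operators $Y_n(g)$, real-linear in $g\in C_c^\infty(\mathbb R^d)$, with the following properties as $n\to\infty$.
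\begin{itemize}
\item[(P1)] $Y_n(g)\Omega\to\Psi(g)$.
\item[(P2)] $[Y_n(g),Y_n(g')]\Omega\to i\sigma(g,g')\Omega$.
\item[(P3)] $\|[Y_n(g),[Y_n(g'),Y_n(g'')]]\|\to0$.
\item[(P4)] $Y_n(g)$ is localized in a region that shrinks to $\supp g\subset\Ical^+$ in the conformal completion of de Sitter.
\end{itemize}
Property (P4) has two consequences. If $g$ and $g'$ have disjoint supports, then $Y_n(g)$ commutes with $Y_{n'}(g')$ for all large $n$ and $n'$. If $\Ocal^+$ is disjoint from $\supp g$, then $Y_n(g)$ commutes with $\Acal(\Ocal)$ for all large $n$.

The next two subsections use only (P1)--(P4) and the cyclicity of $\Omega$. They apply equally if the test functions are required to vanish near one given point.

\subsection{Gaussian statistics}
\label{sec:gauss}

Let $V_n(g)=e^{iY_n(g)}$. We write $\simeq$ between two sequences of operators if their difference tends to zero on every vector of the form $V_n(g_1)\cdots V_n(g_r)\Omega$. All such limits below are uniform when the test functions are multiplied by real parameters in a bounded range.

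For bounded $B$ we have $\|[e^{iY},B]\|\leq\|[Y,B]\|$. By (P3) we can thus move a commutator through the factors $V_n$ until it acts on $\Omega$, and (P2) gives $[Y_n(g),Y_n(g')]\simeq i\sigma(g,g')$. Hence
\be
\label{duhamel}
[Y_n(g'),V_n(\tau g)]=i\int_0^\tau dr\,V_n((\tau-r)g)\,[Y_n(g'),Y_n(g)]\,V_n(rg)\simeq\tau\,\sigma(g,g')\,V_n(\tau g).
\ee
Now set $D_n(\tau)=V_n(-\tau(g+g'))V_n(\tau g)V_n(\tau g')$. Its derivative is
\be
D_n'(\tau)=-iV_n(-\tau(g+g'))\,[Y_n(g'),V_n(\tau g)]\,V_n(\tau g')\simeq-i\tau\,\sigma(g,g')D_n(\tau).
\ee
Integrating from $0$ to $1$ gives the Weyl relations in the limit,
\be
\label{weyl}
V_n(g)V_n(g')\simeq e^{-i\sigma(g,g')/2}\,V_n(g+g').
\ee

To identify the state, let $F_n(\tau)=\langle V_n(\tau g)\rangle$. Given $\epsilon>0$, choose a test function $g'$ with $\|Kg'-iKg\|\leq\epsilon$. By (P1), $Y_n(g')\Omega$ equals $iY_n(g)\Omega$ up to an error $\epsilon+o(1)$, so
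\be
\langle[Y_n(g'),V_n(\tau g)]\rangle=-2F_n'(\tau)+O(\epsilon)+o(1).
\ee
By \eqref{duhamel} the left side is also $\tau\sigma(g,g')F_n(\tau)+o(1)$, and $\sigma(g,g')=2\|Kg\|^2+O(\epsilon)$. Since $\epsilon$ is arbitrary, $F_n'+\tau\|Kg\|^2F_n\to0$ locally uniformly. Therefore $F_n(\tau)\to e^{-\tau^2\|Kg\|^2/2}$, and with \eqref{weyl} we obtain
\be
\label{clt}
\langle\Omega,V_n(g_1)\cdots V_n(g_r)\Omega\rangle\to\langle\Omega_F,e^{iX_F(g_1)}\cdots e^{iX_F(g_r)}\Omega_F\rangle .
\ee

\subsection{Convergence of the operators}
\label{sec:conv}

Equation \eqref{clt} concerns expectation values only. We still have to show that the multi-particle states converge in $\Hcal$.

Let $\Hcal_\infty$ be the Banach space of bounded sequences in $\Hcal$ modulo null sequences, with norm $\limsup_n\|\xi_n\|$. The convergent sequences form a closed subspace, which we identify with $\Hcal$. By \eqref{clt} and dominated convergence, the assignment
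\be
\iota:\;f_1(X_F(g_1))\cdots f_r(X_F(g_r))\Omega_F\;\mapsto\;\big(f_1(Y_n(g_1))\cdots f_r(Y_n(g_r))\Omega\big)_n,
\ee
for $f_j$ Fourier transforms of finite measures, extends to a linear isometry $\iota:\Fcal\to\Hcal_\infty$. We will show that its range lies in $\Hcal$.

Take a real $f\in C_c^\infty(\mathbb R)$ with $|f|\leq1$ and $f(x)=x$ for $|x|\leq\frac12$, and put $f_R(x)=Rf(x/R)$. The vacuum distribution of $Y_n(g)$ converges weakly to a Gaussian by \eqref{clt}, and its second moment converges to that of the Gaussian by (P1). So the expectation of any continuous function of at most quadratic growth converges. Using (P1) again,
\be
\label{tail}
\lim_n\|f_R(Y_n(g))\Omega-\Psi(g)\|=\big\|[f_R(X_F(g))-X_F(g)]\Omega_F\big\|\equiv\epsilon_R(g).
\ee
This is a Gaussian tail, and it decays faster than any power of $R$.

Let $g_1,\dots,g_r$ have mutually disjoint supports, and put $\xi_{R,n}=\prod_jf_R(Y_n(g_j))\Omega$. For large $n$ and $n'$, factors with different $j$ commute. We can then change $n$ to $n'$ in one factor at a time, each time moving that factor next to $\Omega$. This gives
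\be
\limsup_{n,n'\to\infty}\|\xi_{R,n}-\xi_{R,n'}\|\leq2R^{r-1}\sum_j\epsilon_R(g_j).
\ee
The right side bounds the distance of the sequence $(\xi_{R,n})_n$ from $\Hcal$, and it vanishes as $R\to\infty$. In the same limit $\prod_jf_R(X_F(g_j))\Omega_F$ tends to $\prod_jX_F(g_j)\Omega_F$. Hence
\be
\label{disj}
\iota\big(X_F(g_1)\cdots X_F(g_r)\Omega_F\big)\in\Hcal\qquad\text{for disjoint supports},
\ee
and for $r=1$ this vector is $\Psi(g_1)$ by \eqref{tail}.

The vectors in \eqref{disj} span a dense subspace of $\Fcal$. Indeed, by Wick's theorem and induction on $r$, their span contains the symmetrized products $Kg_1\otimes\dots\otimes Kg_r$ with disjoint supports. Regard the $g_j$ as $\mathbb R^2$-valued functions. The products $g_1\otimes\dots\otimes g_r$ with disjoint supports span a dense subspace of $L^2(\mathbb R^{dr};\mathbb R^{2^r})$, because the diagonals have measure zero. Since $K$ is bounded and onto, the map from these real tensors to the $r$-particle space is bounded and has dense range. We conclude that $\iota(\Fcal)\subset\Hcal$.

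In particular $V_n(g)\Omega$ converges. If $\Ocal^+$ is disjoint from $\supp g$ and $B\in\Acal(\Ocal)$, then $V_n(g)B\Omega=BV_n(g)\Omega$ for large $n$. Such vectors $B\Omega$ are dense, so $V_n(g)$ converges strongly. The same holds for $V_n(g)^\dagger=V_n(-g)$, so the limit $V(g)$ is unitary, and it commutes with $\Acal(\Ocal)$. The Weyl relations hold on $\Omega$ by \eqref{weyl}. They then hold on $\Hcal$, because both sides commute with some $\Acal(\Ocal)$.

We next extend $V$ to all of $L^2$. For $g,g'$ vanishing near $\Ocal^+$ and $B\in\Acal(\Ocal)$,
\be
\|(V(g)-V(g'))B\Omega\|\leq\|B\|\,\|(e^{iX_F(g)}-e^{iX_F(g')})\Omega_F\| .
\ee
Thus $V$ extends by strong continuity to the square integrable functions supported in any ball, and to those supported in its complement. Splitting $g$ into two such parts defines a strongly continuous representation of the Weyl relations over $L^2$. It agrees with the original one on test functions, by continuity in a larger ball. By density,
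\be
\label{loc}
[V(g),\Acal(\Ocal)]=0\quad\text{whenever $g\in L^2$ vanishes almost everywhere on }\Ocal^+ .
\ee

Define $X(g)$ by $V(\tau g)=e^{i\tau X(g)}$. On $\iota(\Fcal)$ it acts as $X_F(g)$, which proves (R2), and $X(g)\Omega=\Psi(g)$. For $B$ as in (R1) and large $T$, assumption (A3) gives $\phi_{T,L}(g)B\Omega=B\phi_{T,L}(g)\Omega$. Equations \eqref{Psi} and \eqref{loc} then give (R1).

\subsection{Covariance}

Fix $\Lambda$, and consider test functions that vanish near the point $\Lambda\infty$. The operators $U(\Lambda)Y_n(\Lambda^{-1}g)U(\Lambda)^{-1}$ also satisfy (P1)--(P4). So does the sequence that alternates between them and $Y_n(g)$. The exponentials of the alternating sequence converge by section \ref{sec:conv}, so its two subsequences have the same limit. By continuity,
\be
\label{cov}
U(\Lambda)V(g)U(\Lambda)^{-1}=V(\Lambda g)\qquad\text{for all }g\in L^2 .
\ee
In particular $U$ acts on $\iota(\Fcal)$ as the free representation $U_F$.

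\section{Decoupling via the static patch}
\label{sec:dec}

\subsection{Locality in the bulk}
\label{sec:wedge}

The operators $X(g_h)$ define a covariant free field in the bulk. So far we know from \eqref{loc} that it commutes with $\Acal(\Ocal)$ when the futures of $\Ocal$ and $\supp h$ are disjoint. This is much weaker than spacelike commutativity. We now show that
\be
\label{wedgeloc}
V(g_h)\in\Acal(\Wcal)\qquad\text{for real $h$ with compact support in }\Wcal .
\ee

In embedding coordinates $(y_0,\vec y)$ take $\Wcal=\{y_1>|y_0|\}$, and identify $\Ical^+$ with the unit vectors $\vec n\in S^d$. The future of a point meets $\Ical^+$ in $\{\vec n:\vec n\cdot\vec y\geq y_0\}$. Hence $(\supp h)^+$ does not contain the pole $-\vec e_1$. Likewise, if $\Ocal$ has compact closure in $\Wcal'$, then $\Ocal^+$ does not contain $+\vec e_1$.

Let $e^{i\tau M}$ be the boost that is future directed in $\Wcal'$. As $\tau\to+\infty$ it contracts $\Ocal^+$ to the point $-\vec e_1$. For $A\in\Acal(\Ocal)$, equation \eqref{loc} therefore shows that $A(\tau)=e^{i\tau M}Ae^{-i\tau M}$ commutes with $V=V(g_h)$ for all large $\tau$.

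Let $\xi$ be a vector of bounded spectral support for $M$, and consider
\be
F(\tau)=\big\langle e^{-i\bar\tau M}\xi,\;A\,e^{-i\tau M}V\Omega\big\rangle-\big\langle\xi,\;V\,e^{i\tau M}A\Omega\big\rangle .
\ee
For real $\tau$ this equals $\langle\xi,[A(\tau),V]\Omega\rangle$. The vector $e^{i\tau M}A\Omega$ is analytic in the strip $0<\Imag\tau<\pi$ by (A2). The vector $V\Omega$ lies in $\iota(\Fcal)$, where $U$ is the free representation, and the boost $e^{-i\tau M}$ is future directed in $\Wcal$. The \emph{free} Bunch-Davies vacuum satisfies (A2) \cite{BM}, so $e^{-i\tau M}V\Omega$ is analytic in the same strip.

Thus $F$ is analytic in the strip, continuous up to the real axis, and zero on a half-line. It vanishes identically by the reflection principle. At $\tau=0$ we find $AV\Omega=VA\Omega$ for all $A\in\Acal(\Ocal)$. Applying this to $B$ and to $AB$, with $B\in\Acal(\Ocal)$, gives $[A,V]B\Omega=0$, and so $[A,V]=0$. Hence $V\in\Acal(\Wcal')'=\Acal(\Wcal)$, which is \eqref{wedgeloc}.

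\subsection{Factorization of the Hilbert space}
\label{sec:fock}

A representation of the Weyl relations with infinitely many modes need not be a multiple of the Fock representation. To show that ours is, we verify that the total particle number is finite, which is the criterion of \cite{Chaiken}. We first split the one-particle space into two orthogonal parts, each of which almost avoids a ball in $\Ical^+$.

Let $u$ be multiplication by $+1$ on $|\vec x|<2$ and by $-1$ elsewhere. The operator
\be
S=\tfrac12(u+CuC)
\ee
is complex-linear and self-adjoint on $L^2$, and it commutes with $C$. Let $P_+$ and $P_-$ be its spectral projections onto $S>0$ and $S\leq0$. They commute with $i$ and $C$, and hence with $J$. By \eqref{sigma}, $KP_+L^2$ and $KP_-L^2$ are mutually orthogonal complex subspaces whose sum is the one-particle space.

Let $E_-$ and $E_+$ be multiplication by the characteristic functions of $|\vec x|<1$ and $|\vec x|>3$. Then
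\be
(S-1)E_-=\tfrac12\,C(u-1)CE_-,\qquad(S+1)E_+=\tfrac12\,C(u+1)CE_+ .
\ee
Both operators are Hilbert-Schmidt. The reason is that $|\vec x-\vec y|^{-d}$ is square integrable over a product of two separated sets, one of which is bounded. Now $P_\pm$ is a bounded function of $S$ times $S\pm1$. So $P_\pm E_\pm$, and therefore $E_\pm P_\pm$, are Hilbert-Schmidt.

Fix one sign and omit it. Choose $g_j\in PL^2$ such that the $Kg_j$ form an orthonormal basis of $KPL^2$. The operators
\be
a_j=\tfrac12\left[X(g_j)+iX(Jg_j)\right]
\ee
obey $[a_j,a_l^\dagger]=\delta_{jl}$ and $a_j\Omega=0$. Write $a_j=b_j+b_j'$, where $b_j$ and $b_j'$ are obtained by applying $E$ and $1-E$ respectively to both test functions.\footnote{For each $j$ these operators are defined on the smooth vectors of a finite-dimensional Heisenberg group, and then closed. The smooth vectors are a core for $a_j^\dagger$. Taking adjoints shows that a vector in the domains of $b_j$ and $b_j'$ is in the domain of $a_j$, and that $a_j=b_j+b_j'$ holds on it.} The vectors $Kg_j$ and $KJg_j$ form a real orthonormal system, and $KEPK^{-1}$ is Hilbert-Schmidt. Hence
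\be
\label{HS}
\sum_j\|b_j'\Omega\|^2=\sum_j\|b_j\Omega\|^2<\infty .
\ee

The $b_j$ are affiliated with the algebra $\mathcal M$ generated by all $V(Eg)$, and the $b'_j$ with the algebra $\widetilde{\mathcal M}$ generated by all $V((1-E)g)$. These two algebras commute. By \eqref{loc}, each of them also commutes with some $\Acal(\Ocal)$. The closed positive forms
\be
Q(\xi)=\sum_j\|b_j\xi\|^2,\qquad Q'(\xi)=\sum_j\|b_j'\xi\|^2
\ee
are then finite, by \eqref{HS}, on the respective dense sets $\Acal(\Ocal)\Omega$. They define self-adjoint operators affiliated with $\mathcal M$ and $\widetilde{\mathcal M}$. These have commuting spectral projections, so $Q+Q'$ is finite on a dense set. On that set $\sum_j\|a_j\xi\|^2\leq2Q(\xi)+2Q'(\xi)$ is finite as well.

The occupation numbers $a_j^\dagger a_j$, for both signs, commute with each other and have integer spectrum. We have shown that their sum for each sign is finite almost surely with respect to their joint spectral measure. Therefore $\Hcal$ is the direct sum of joint eigenspaces with finitely many occupied modes. Each of these is obtained by creation operators from the joint kernel $\Hcal_R$ of the $a_j$. This gives
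\be
\Hcal=\Fcal\otimes\Hcal_R,\qquad V(g)=e^{iX_F(g)}\otimes1,\qquad\Omega=\Omega_F\otimes\Omega_R,
\ee
first for $g$ in the real span of the $g_j,Jg_j$, and then for all $g$ by continuity. By \eqref{cov}, $U(\Lambda)(U_F(\Lambda)^{-1}\otimes1)$ commutes with the Fock representation, which is irreducible. So $U=U_F\otimes U_R$.

\subsection{Factorization of the observables}

Equation \eqref{wedgeloc} says that $\Acal_F(\Wcal)\otimes1\subset\Acal(\Wcal)$. Apply it also to $\Wcal'$, take commutants, and use wedge duality in both theories. We find
\be
\Acal_F(\Wcal)\otimes1\;\subset\;\Acal(\Wcal)\;\subset\;\Acal_F(\Wcal)\otimes B(\Hcal_R).
\ee
The algebra $\Acal_F(\Wcal)$ has trivial centre. Indeed, the KMS condition makes a central element boost invariant, so it maps the vacuum to a multiple of itself, and the vacuum is separating.

We can now apply the splitting theorem of Ge and Kadison \cite{GK}. It states that if $\mathcal M$ has trivial centre, any von Neumann algebra between $\mathcal M\otimes1$ and $\mathcal M\otimes\mathcal N$ equals $\mathcal M\otimes\mathcal N_0$ for some von Neumann subalgebra $\mathcal N_0$ of $\mathcal N$. Hence $\Acal(\Wcal)=\Acal_F(\Wcal)\otimes\Acal_R(\Wcal)$, which completes the proof of (R3).

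The algebras $1\otimes\Acal_R(\Wcal)=\Acal(\Wcal)\cap(1\otimes B(\Hcal_R))$ inherit locality, covariance and the KMS condition. An intersection of tensor products of von Neumann algebras is the tensor product of the intersections. So the algebras $\bigcap_{\Wcal\supset\Ocal}\Acal(\Wcal)$ of smaller regions, which contain $\Acal(\Ocal)$, factorize in the same way.

\section{Two-point functions of the field and its conjugate momentum}
\label{sec:field}

\subsection{Two-point functions for heavy scalars}

Let $\tilde\phi$ be as in \eqref{q}, for any choice of $\rho$, and let $\tilde\pi=|\eta|^{1-d}\partial_\eta\tilde\phi$ as in the free theory. Equal-time correlators of an interacting field may diverge, so we smear in time with a real $u\in C_c^\infty(\mathbb R)$,
\be
\varphi_u=\int dt\,u(t-T)\,e^{dt/2}\tilde\phi_{\vec k}(t),\qquad\pi_u=\int dt\,u(t-T)\,e^{-dt/2}\tilde\pi_{\vec k}(t).
\ee
Put $\hat u(\lambda)=\int dt\,u(t)e^{i\lambda t}$ and $|\eta_0|=e^{-T}$. Equation \eqref{vlt} and the bounds of appendix \ref{app:modes} give, as $\eta_0\to0$,
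\be
\label{phiphi}
\langle\varphi_u\varphi_u\rangle'=\int\frac{q(\lambda^2)^2\,d\mu(\lambda)}{2\lambda\sinh\pi\lambda}\left\{|\hat u|^2\cosh\pi\lambda-\Real\left[\hat u^2e^{2i\gamma_\lambda}\left(\frac{k|\eta_0|}2\right)^{-2i\lambda}\right]\right\}+o(1).
\ee
The same formula holds for $\langle\pi_u\pi_u\rangle'$ with $\hat u$ replaced by $(\frac d2-i\lambda)\hat u$. For a unit delta function at $\rho$ and $\hat u(\rho)=1$, these are the two-point functions of \cite{SS2}. The first term in the braces is the contribution of the cross correlators, and the second is that of the autocorrelators.

As a function of $T$, the second term is the real part of the Fourier transform of a finite measure on $(0,\infty)$. By Wiener's theorem, its mean square over $T\in[0,\infty)$ is half the sum of the squared moduli of the point masses of that measure. Combining this with (R3) gives the following alternative.

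\emph{Either the theory has a free heavy field as a tensor factor, or, for every $\phi$ satisfying (A3) and (A4), both $\langle\varphi_u\varphi_u\rangle'$ and $\langle\pi_u\pi_u\rangle'$ converge in mean square over $T$ to constants independent of $k$.}

In the second case only contact terms survive at this order. Suppose further that these functions are, up to $o(1)$, finite sums of powers $(k|\eta_0|)^{2\Delta-d}$, as happens for the meromorphic spectral densities of \cite{HPV,DGK}. Boundedness of \eqref{phiphi} excludes $\Real\Delta<\frac d2$, which is the known unitarity bound. The alternative above also excludes $\Real\Delta=\frac d2$ with $\Imag\Delta\neq0$. Thus a heavy field has a \emph{strictly} positive real anomalous dimension unless a free field decouples.

\subsection{Two-point functions for light scalars}

Let $\nu$ be one of the $\nu_j$. Replace $q$ by a polynomial with $q(-\nu^2)=1$ that vanishes at $0$ and at the other $-\nu_j^2$. Consider $e^{-\nu T}\varphi_u\Omega$, smeared in space with $g\in C_c^\infty(\mathbb R^d)$. Its heavy part is $O(e^{-\nu T})$ by appendix \ref{app:modes}. Its light part is the free one, and it converges by dominated convergence, because $v_{i\nu}(z)\sim{\rm const}\cdot z^{-\nu}$ at small $z$ and $k^{-2\nu}$ is locally integrable. Locality extends the limit to the vectors $B\Omega$ of (R1). After normalization this defines $\aN$, with the autocorrelation $\langle\aN\aN\rangle'=2^\nu k^{-2\nu}$ of \cite{SS2}.

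Wick's theorem, however, can fail. Take a free light field $\chi$ with late-time dimension $\delta=\frac12(\frac d2-\nu)$, and let $\phi={:}\chi^2{:}$. Its K\"all\'en-Lehmann representation has finitely many light terms, and the leading one has dimension $2\delta=\frac d2-\nu$ \cite{BEM,LPSS}. At separated points, $|\eta|^{-2\delta}\langle\chi\chi\rangle$ tends to $b\,|\vec x_{12}|^{-2\delta}$ with $b>0$. The late-time operator of $\phi$ is the Wick square of that of $\chi$, and
\be
\lim_{\eta\to0}|\eta|^{-6\delta}\langle\phi(\eta,\vec x_1)\phi(\eta,\vec x_2)\phi(\eta,\vec x_3)\rangle=\frac{8b^3}{\left(|\vec x_{12}||\vec x_{23}||\vec x_{31}|\right)^{2\delta}}\neq0 .
\ee
So the analogue of (R2) is false for every $0<\nu<\frac d2$, and the bound $m>\frac d2H$ in our result cannot be lowered.

\section{Conclusions}
\label{sec:concl}

\subsection{Summary of results}

We have constructed the principal series late-time operators in any theory satisfying (A1)--(A4). They are non-zero exactly at the delta functions of the spectral measure. There they have the two-point functions found for free fields in \cite{SS2}, and those two-point functions determine all higher correlators. The operators extend to a local free field in the bulk, which splits off as a tensor factor. The undamped late-time oscillations of a heavy two-point function therefore signal a free field.

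Three features of de Sitter enter the proof. First, the falloff $|\eta|^{d/2}$ of a heavy field is exactly the normalization of the central limit theorem. Second, the principal series norm is equivalent to the $L^2$ norm on the boundary, so products with disjoint supports generate all multi-particle states. Third, the future of a late observable shrinks to a point of $\Ical^+$, and thermal analyticity turns commutativity at late times into commutativity at all times. Light fields lack the first two features, and the asymptotic fields of massive particles in Minkowski space have no analogue of the third.

\subsection{Outlook}

Our proof does not cover the borderline mass $m=\frac d2H$, where the modes contain logarithms, or fields whose spectrum contains infinitely many light masses. It also says nothing about $\bN$ for interacting light fields. We expect the argument to extend to principal series fields with spin, but we have not carried this out.

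The result is qualitative. A bound on the connected correlators of a heavy field in terms of its width would be a natural refinement. It would also show how decoupling is approached in the flat space limit, where widths can be exponentially small while scattering remains strong.

\appendix

\section{Bounds on the mode functions}
\label{app:modes}

For $\lambda>0$ the function $v(t)=v_\lambda(ke^{-t})$ solves $\ddot v+\omega^2v=0$, with $\omega^2=\lambda^2+k^2e^{-2t}$. The quantity $\mathcal E=|v|^2+|\dot v|^2/\omega^2$ satisfies
\be
\dot{\mathcal E}=-2\dot\omega\,|\dot v|^2/\omega^3\geq0 .
\ee
By \eqref{vlt} and its time derivative, $\mathcal E\to(c_\lambda^2+s_\lambda^2)/\lambda$ as $t\to\infty$. Hence
\be
\label{vbound}
|v_\lambda(z)|^2\leq\frac{\coth\pi\lambda}{\lambda}\qquad\text{for all }z>0 .
\ee

To obtain decay in $\lambda$, substitute $\lambda^2v=-(\partial_t^2+k^2e^{-2t})v$ a total of $p$ times and integrate by parts. On the support of $w_L(t-T)$ we have $ke^{-t}\leq ke^{-T}$. The $L^1$ norm of each derivative of $w_L$ is bounded uniformly in $L\geq1$. Therefore
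\be
\left|\int dt\,w_L(t-T)e^{\pm i\rho t}\,\overline{v_\lambda(ke^{-t})}\right|\leq C_p\,\frac{(1+ke^{-T})^{2p}}{(1+\lambda)^{2p}}\sqrt{\frac{\coth\pi\lambda}\lambda}.
\ee
The same bound holds with any fixed test function $u(t-T)$ in place of $w_L(t-T)e^{\pm i\rho t}$. In \eqref{psi} the growth in $ke^{-T}$ is absorbed by the rapid decay of $\hat\zeta$. The singularity at $\lambda=0$ is cancelled by $q(\lambda^2)=O(\lambda^2)$. This proves \eqref{dom}.

\section{Commutators of the truncated operators}
\label{app:comm}

Here we construct the $Y_n(g)$. Throughout, $L$ is fixed until the last step, and constants may depend on it.

Let $D(T)$ implement the isometry $(t,\vec x)\mapsto(t+T,e^{-T}\vec x)$, and let $U(\vec y)$ implement spatial translations. Write $B_{T,\vec y}$ for the conjugate of an operator $B$ by $U(\vec y)D(T)$. Define symmetric operators $\phi^1,\phi^2$ and real functions $g_1,g_2$ by
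\be
\phi^1+i\phi^2=\sqrt{\frac{2\rho}Z}\int dt\,d^dx\,w_L(t)\zeta(\vec x)e^{(d/2+i\rho)t}\tilde\phi(t,\vec x),\qquad g_1+ig_2=2e^{-i\rho T}g .
\ee
With $N=e^{dT}$ and repeated indices summed, a change of variables gives
\be
\label{patches}
Z^{-1/2}\phi_{T,L}(g)=N^{1/2}\int d^dy\;g_j(\vec y)\,\phi^j_{T,\vec y}.
\ee
The operator $\phi^j_{T,\vec y}$ is localized in $\{|\eta|<e^{-T},\,|\vec x-\vec y|<e^{-T}\}$. Two such regions are spacelike separated when $|\vec y-\vec y'|>3e^{-T}$.

\paragraph{Truncation.} Use the affiliated extension of $\phi^j$ from (A3), and let $\Pi$ be the spectral projection of $|\phi^j|$ onto $[0,R]$, with $R=N^{1/12}$. Then $A^j=\Pi\phi^j\Pi$ is self-adjoint, has norm at most $R$, and has the same localization as $\phi^j$. On the invariant domain, $|\phi^j|^2$ acts as $(\phi^j)^2$. From $\phi^j-A^j=(1-\Pi)\phi^j+\Pi\phi^j(1-\Pi)$ we then obtain, for $\xi$ in that domain and every $p$,
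\be
\label{trunc}
\|(\phi^j-A^j)\xi\|\leq2R^{-p}\,\|(\phi^j)^{p+1}\xi\| .
\ee
Define $Y_{T,L}(g)$ by the right side of \eqref{patches} with $A^j$ in place of $\phi^j$. Taking $p=7$ in \eqref{trunc},
\be
\label{e1}
\|Y_{T,L}(g)\Omega-Z^{-1/2}\phi_{T,L}(g)\Omega\|\leq CN^{-1/12}\|g\|_1 .
\ee

\paragraph{Double commutators.} A double commutator of three $A$'s vanishes unless the three points lie within $6e^{-T}$ of each other. Two of the three integrations thus contribute a factor of order $N^{-1}$ each, and
\be
\label{e2}
\big\|[Y_{T,L}(g),[Y_{T,L}(g'),Y_{T,L}(g'')]]\big\|\leq CN^{3/2-2}R^3\,\|g\|_1\|g'\|_\infty\|g''\|_\infty=O(N^{-1/4}).
\ee

\paragraph{Single commutators.} Substitute $\vec y'=\vec y+e^{-T}\vec a$ and use $U(\vec y)D(T)=D(T)U(e^T\vec y)$. The powers of $N$ cancel, leaving
\be
\label{single}
[Y_{T,L}(g),Y_{T,L}(g')]\Omega=D(T)\int_{|\vec a|\leq3}\!d^da\int d^dy\;g_i(\vec y)\,g'_j(\vec y+e^{-T}\vec a)\,U(e^T\vec y)\,[A^i,A^j_{0,\vec a}]\Omega .
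\ee
We may replace the $A$'s by the $\phi$'s in this expression. Indeed, \eqref{trunc} shows that
\be
A^iA^j_{0,\vec a}\Omega-\phi^i\phi^j_{0,\vec a}\Omega=A^i(A^j_{0,\vec a}-\phi^j_{0,\vec a})\Omega+(A^i-\phi^i)\phi^j_{0,\vec a}\Omega
\ee
tends to zero uniformly in $|\vec a|\leq3$, and the same holds for the opposite order.

Let $\xi^{ij}_{\vec a}$ be the component of $[\phi^i,\phi^j_{0,\vec a}]\Omega$ orthogonal to $\Omega$. It is independent of $T$ and continuous in $\vec a$. If $\vec P$ is the generator of translations, the spectral theorem gives
\be
\label{ergodic}
\left\|\int d^dy\,f(\vec y)\,U(e^T\vec y)\,\xi^{ij}_{\vec a}\right\|\leq C\left(\|f\|_1+\|\nabla f\|_1\right)\big\|(1+e^T|\vec P|)^{-1}\xi^{ij}_{\vec a}\big\| .
\ee
The Howe-Moore theorem \cite{HM} states that, for a connected non-compact simple Lie group with finite centre, a unitary representation without invariant vectors has matrix elements that vanish at infinity. Applied to the orthogonal complement of $\Omega$, it shows that this space contains no translation invariant vector. So \eqref{ergodic} tends to zero as $T\to\infty$. By dominated convergence in $\vec a$, the component of \eqref{single} orthogonal to $\Omega$ tends to zero. The component along $\Omega$ is $2i\Imag\langle Y_{T,L}(g)\Omega,Y_{T,L}(g')\Omega\rangle$. By \eqref{e1} and \eqref{Psi}, it tends to $i\sigma(g,g')$ when we send first $T$ and then $L$ to infinity.

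\paragraph{Choice of the sequence.} In \eqref{Psi} and in every estimate of this appendix, the test functions enter only through a prefactor built from their Schwartz seminorms. We can therefore take $L=n$ and choose $T_n\geq n$ so large that all the remaining factors tend to zero as $n\to\infty$. The operators $Y_n(g)=Y_{T_n,n}(g)$ then satisfy (P1)--(P3) for all test functions. They are localized at $|\eta|<e^{-T_n}$, within a distance $e^{-T_n}$ of $\supp g$, which is (P4).

\end{document}
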